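\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{facts}[thm]{Facts}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}

\title{Optimal arrangements of purity-limited states in all large dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

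\begin{document}

\begin{abstract}
We study the largest number $N(d,t)$ of classical, real or complex states in dimension $d$ that have purity at most $t/d$ and attain Rankin's orthoplex bound. Let $D$ be the dimension of the set of states. We prove that
$N(d,t)=D+\lfloor D/(\lceil t\rceil-1)\rfloor$
for every large $d$ and every $1<t\le d^c$ outside a window of width $d^{-c}$ below each integer, where $c>0$ is absolute. Arrangements of this size were constructed by Bodmann and King when $t$ is a prime power and $d$ is a power of $t$. The windows cannot be removed: if $t\le d^c$ is an integer that does not divide $d$, then $N(d,t)=D+\lfloor D/t\rfloor$. For complex states we also show that $N(d,t)-D\sim D/t$ when $t\to\infty$ and $t\le d^{0.47}$. For classical states this asymptotic formula holds when $t=o(\sqrt d)$ and fails beyond $\sqrt d$. The main tool rounds a contraction into a space of matrices to an isometry, with a small error in operator norm.
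\end{abstract}

\maketitle

\section{Introduction}

How far apart can $n$ states be placed when none of them is allowed to be too pure? Bodmann and King \cite{BK} posed this packing problem, with distances measured in the Hilbert--Schmidt norm, for three convex sets of $d\times d$ density matrices: the diagonal (classical) ones, the real ones and the complex ones. These sets have dimension
\[
D=d-1,\qquad D=\tfrac12 d(d+1)-1,\qquad D=d^2-1,
\]
respectively. We write the purity limit as $t/d$, where $1<t\le d$. Among any $n\ge D+2$ states obeying this limit, two have chordal distance at most $\sqrt{(t-1)/d}$. This is Rankin's orthoplex bound \cite{Ran}, first applied to subspace packings in \cite{CHS}. Let $N(d,t)$ be the largest number of states that can be kept this far apart. For $n\ge D+2$, the bound is the exact value of the packing problem if and only if $n\le N(d,t)$.

The known large arrangements at this distance need special dimensions. The packing theorems of \cite[Section~3]{BK} combine mutually unbiased bases with affine designs. They give $D+D/(q-1)$ states when $t=q$ is a prime power and $d=q^m$ with $m\ge2$; in the real case $q$ is a power of $4$. Related families in prime power dimensions appear in \cite{SS,Zau,BH,CHST}. For $t=2$, Koc\'ak and Niepel \cite{KN} obtained further examples from Hadamard matrices. In the complex case these arrangements are instances of the $(N,M)$-POVMs of Siudzi\'nska \cite{Siu}. The general sufficient condition for the existence of such measurements given by Schumacher and Alber \cite{SA} amounts to $t\le1+1/(d-1)$. The other strand of \cite{BK}, on binders of equiangular tight frames, was continued in \cite{FL} and is not treated here.

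We remove the arithmetic conditions on both $d$ and $q$, at the price of a small loss of purity that is in general unavoidable. Our main result, Theorem~\ref{thm:main}, holds for each of the three sets of states. There is an absolute constant $c>0$ such that for all large $d$ and all $1<t\le d^c$,
\begin{equation}\label{eq:intro}
N(d,t)=\begin{cases}
D+\bigl\lfloor D/(\lceil t\rceil-1)\bigr\rfloor & \text{if } t\le\lceil t\rceil-d^{-c},\\[1mm]
D+\lfloor D/t\rfloor & \text{if $t$ is an integer not dividing $d$.}
\end{cases}
\end{equation}
Thus for fixed $t$ and large $d$, the number $N(d,t)$ is determined exactly unless $t$ is an integer dividing $d$. For higher purities we find the leading term of $N(d,t)-D$, up to $t=d^{0.47}$ for complex states and up to $t=o(\sqrt d)$ for classical states. The classical range cannot be extended beyond the order $\sqrt d$.

These results do not settle every value of $t$. They leave open a window of width at most $d^{-c}$ below each integer. This includes the integers $t$ dividing $d$, where the examples of \cite{BK} lie and where the classical problem contains the Hadamard conjecture (Example~\ref{ex:known}). They also say nothing asymptotically sharp about complex states with $t$ of order $\sqrt d$ or more, or about real states with $t>d^c$.

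Our method is to build an almost complete arrangement in a slightly larger dimension, cut it down, and then restore the inner products exactly. The closest earlier use of this strategy concerns flat orthogonal matrices. Jaming and Matolcsi \cite{JM} asked for orthogonal matrices whose entries are at most $(1+o(1))/\sqrt d$, and Alexeev, Jasper and Mixon \cite{AJM} obtained them in all large orders by orthogonalizing a submatrix of a Hadamard matrix. Their result is essentially the classical case of \eqref{eq:intro} with $1<t<2$. Restriction from a nearby prime dimension also appears in \cite{JaM}. For quantum states the correction has to be small in operator norm, and we achieve this by choosing it at random.

The paper is organized as follows.

Section~\ref{sec:prelim} fixes notation and proves the upper bound on $N(d,t)$ (Theorem~\ref{thm:upper}). This bound shows in particular that the arrangements of \cite{BK} have maximum size.

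Section~\ref{sec:round} contains the rounding result, Theorem~\ref{thm:round}.

In Section~\ref{sec:systems}, generalized conference matrices and mutually unbiased bases are used to fill almost all of the space of traceless matrices with orthogonal simplices. The number of vertices of the simplices need not be a prime power.

These ingredients are combined in Section~\ref{sec:main} to prove \eqref{eq:intro}. We also deduce that informationally complete $(N,M)$-POVMs of nearly optimal purity exist whenever $d$ is large, $M\le d^c$ and $M-1$ divides $d^2-1$.

Finally, Section~\ref{sec:high} treats higher purities (Theorems~\ref{thm:classical} and~\ref{thm:complex}).

\section{Preliminaries}\label{sec:prelim}

Let $\cA_d$ be the real vector space of diagonal real, real symmetric, or complex Hermitian $d\times d$ matrices. We call these the \emph{classical}, \emph{real} and \emph{complex} cases; statements apply to all three unless one is specified. Let $\cH_d$ be the subspace of traceless matrices and $D=D(d)$ its dimension. We use the normalized inner product $\ip XY=\frac1d\tr(XY)$, with norm $|X|$, and write $\|X\|$ for the operator norm. The orthogonal projection onto a subspace $E$ of a Euclidean space is $P_E$.

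A state is a matrix $W=\frac1d(I+X)$ with $X\in\cH_d$ and $X\succeq-I$. Its purity is $\tr W^2=(1+|X|^2)/d$. The squared chordal distance between two states is $\frac12\tr(W-W')^2=|X-X'|^2/(2d)$.

\begin{defn}
For $1<t\le d$, let $N(d,t)$ be the largest $n$ for which there are $X_1,\dots,X_n\in\cH_d$ with
\begin{equation}\label{eq:arr}
X_j\succeq-I,\qquad |X_j|^2\le t-1,\qquad |X_j-X_l|^2\ge2(t-1)\quad(j\ne l).
\end{equation}
\end{defn}

Multiplication by a scalar in $(0,1]$ preserves the condition $X\succeq -I$. Hence $N(d,t)$ is non-increasing in $t$. For the same reason, $N(d,t)\ge n$ whenever there are $n$ matrices $X_j\succeq-I$ in $\cH_d$ with $|X_j|^2\ge t-1$ and pairwise non-positive inner products.

The next lemma is a form of the known structure theorem for equality in Rankin's bound; see Kuperberg \cite{Kup}.

\begin{lem}\label{lem:structure}
Suppose that \eqref{eq:arr} holds with $n\ge D+2$. Then $|X_j|^2=t-1$ and $\ip{X_j}{X_l}\le0$ for all $j\neq l$. Moreover, there are $r\ge n-D$ disjoint index sets $J_1,\dots,J_r$ such that matrices from different sets are orthogonal, $\sum_i(|J_i|-1)\le D$, and for suitable weights $a_j>0$,
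\begin{equation}\label{eq:povm}
\sum_{j\in J_i}a_j=1,\qquad \sum_{j\in J_i}a_j(I+X_j)=I\qquad(1\le i\le r).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:arr}, the Gram matrix has non-positive off-diagonal entries. Split it into irreducible diagonal blocks. By the Perron--Frobenius theorem, the least eigenvalue of each block is simple and has a positive eigenvector. Let $J_1,\dots,J_r$ index the singular blocks. Their null vectors give \eqref{eq:povm}. The Gram matrix has rank $n-r\le D$, to which $J_i$ contributes $|J_i|-1$. Since $r\ge2$, each $X_j$ is orthogonal to some $X_l$, and then \eqref{eq:arr} forces $|X_j|^2=t-1$.
\end{proof}

\begin{thm}\label{thm:upper}
Let $1<t\le d$ and $\sigma=\lceil t\rceil$, and let $\rho$ be the remainder of $d$ modulo $\sigma$. Then $N(d,t)\le D+\lfloor D/(\sigma-1)\rfloor$. If $t>\sigma-\rho(\sigma-\rho)/d$, then $N(d,t)\le D+\lfloor D/\sigma\rfloor$.
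\end{thm}

\begin{proof}
In the second statement $\rho>0$, so $\sigma\le d-1\le D$. Both bounds are therefore at least $D+1$, and we may assume $n\ge D+2$. Consider a set $J_i$ of size $s$ from Lemma~\ref{lem:structure}. Some $j\in J_i$ has $a_j\ge1/s$, so \eqref{eq:povm} gives $0\preceq I+X_j\preceq sI$. Hence $t=\frac1d\tr(I+X_j)^2\le s$, that is, $s\ge\sigma$. It follows that $n-D\le r\le D/(\sigma-1)$.

If $s=\sigma$, the eigenvalues of $I+X_j$ lie in $[0,\sigma]$ and sum to $d$. By convexity their squares sum to at most $(d-\rho)\sigma+\rho^2$, so $t\le\sigma-\rho(\sigma-\rho)/d$. Under the second hypothesis all sets thus have size at least $\sigma+1$, and $r\le D/\sigma$.
\end{proof}

\begin{ex}\label{ex:known}
The arrangements of \cite[Section~3]{BK} attain the first bound with $t=q$. Equality at other integers can be a hard problem. For classical states, $N(d,2)=2D$ means that $\cH_d$ has an orthogonal basis with diagonal entries $\pm1$, that is, a Hadamard matrix of order $d$ exists. For complex states, $N(d,d)=d(d+1)$ means that $\bC^d$ has $d+1$ mutually unbiased bases.
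\end{ex}

We use the following known results.

\begin{facts}\label{facts}
\leavevmode
\begin{enumerate}
\item[(a)] If $K$ is a prime power, $\bC^K$ has $K+1$ mutually unbiased bases \cite{WF}. If $K$ is a power of $4$, $\bR^K$ has $K/2+1$ of them \cite{CCKS}.
\item[(b)] There is $\alpha\in(0,\frac12)$ such that for all large $x$ and all integers $2\le\sigma\le x^\alpha$, the interval $[x-x^{1-\alpha},x-1]$ contains a prime congruent to $1$ modulo $\sigma$. This follows from \cite[Theorem~1.1]{TZ} and the range of validity given after it.
\item[(c)] There is $A>0$ such that
$\sum_{s\le Q}\bigl(\psi(z;s,1)-z/\varphi(s)\bigr)=O(z/\log z)$ uniformly for $Q\le z/(\log z)^A$. Here $\psi(z;s,1)$ is the Chebyshev function of the class $1$ modulo $s$. See \cite{BFI,Fou}, and \cite[Section~2]{Fio} for a convenient statement.
\item[(d)] For large $x$, the interval $[x-x^{0.525},x]$ contains a prime \cite{BHP}.
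\end{enumerate}
\end{facts}

We always take one of the bases in (a) to be the standard basis, and call the others \emph{flat}. A traceless matrix that is diagonal in a flat basis has zero diagonal in the standard basis. Traceless matrices that are diagonal in two different bases of the set are orthogonal.

\section{Rounding contractions to isometries}\label{sec:round}

For a self-adjoint operator $S=\sum_i\lambda_i\,v_i\otimes v_i^*$ on $\cA_d$, define the matrix
\[
\Phi(S)=\sum_i\lambda_iv_i^2 .
\]
The map $\Phi$ is well defined, linear and order preserving. Operators on $\cH_d$ are extended by zero to $\cA_d$. A computation with matrix units gives
\begin{equation}\label{eq:Phi}
\Phi(P_{\cA_d})=(D+1)I,\qquad\Phi(P_{\cH_d})=D\,I .
\end{equation}
In this section $d$ is sufficiently large and $L=40\log d$.

\begin{lem}\label{lem:gauss}
Let $R$ be a linear map from a $k$-dimensional Euclidean space to $\cA_d$, and let $u$ be uniformly distributed on the unit sphere. With probability at least $1-2d^{-9}$,
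\[
\|Ru\|^2\le L\,\|\Phi(RR^*)\|/k .
\]
In particular, for a fixed unit vector $x$, we have $\ip ux^2\le L/k$ with at least this probability.
\end{lem}

\begin{proof}
Put $v=\|\Phi(RR^*)\|$ and let $g$ be a standard Gaussian vector. The moment generating function bound for matrix Gaussian series \cite[Lemmas~3.4 and~4.3]{Tro} gives $\mathbb E\tr e^{\theta Rg}\le d\,e^{\theta^2v/2}$ for real $\theta$. Write $g=|g|u$ with $|g|$ independent of $u$, and note that $\mu=\mathbb E|g|\ge\sqrt{k/2}$. By Jensen's inequality the same bound holds for $\mathbb E\tr e^{\theta\mu Ru}$. Markov's inequality then gives $\mathbb P(\|Ru\|\ge\lambda)\le2d\,e^{-k\lambda^2/(4v)}$. For the last claim take $Ru=\ip uxI$.
\end{proof}

\begin{thm}\label{thm:round}
Let $E$ be a Euclidean space of dimension $D$ and $T\colon E\to\cH_d$ a linear contraction. Let $1\le\ell\le D/2$ be an integer, put $\delta=\ell/D$, and suppose that
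\[
\rank(I-T^*T)\le\ell,\qquad\Phi(I-TT^*)\preceq\ell I .
\]
Let $\cX\subset E$ be a set of at most $2d^2$ unit vectors with $|Tx|^2\ge1-\delta$ for $x\in\cX$. Then there are a linear isometry $O\colon E\to\cH_d$ and numbers $c_x\in[0,1]$ such that
\[
\|Ox-c_xTx\|\le7\sqrt\delta\,L^{3/2}\qquad(x\in\cX).
\]
\end{thm}

\begin{proof}
We make three random choices in turn. Each involves $O(d^4)$ applications of Lemma~\ref{lem:gauss}, so all the stated estimates hold with positive probability, and we fix such an outcome.

\emph{Step 1: discard a random subspace.} Let $g_1,\dots,g_\ell$ be a uniformly random orthonormal sequence in $E$, with span $G$, and put $P=P_G$. Since $\Phi(TT^*)\preceq DI$, the lemma gives $\|Tg_i\|^2\le L$ and $\ip{g_i}x^2\le L/D$. Thus
\[
\Phi(TPT^*)\preceq\ell LI,\qquad |Px|^2\le\delta L\qquad(x\in\cX).
\]
Write $Px=|Px|^2x+r_x$. Then $r_x\perp x$ and $|r_x|\le|Px|$. By symmetry, the direction of $r_x$ is uniformly distributed in $x^\perp$. So we also have $\|Tr_x\|^2\le2\delta L^2$.

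Put $T_1=T(I-P)$ and $S=I-T_1T_1^*=(I-TT^*)+TPT^*$. Then $\Phi(S)\preceq2\ell LI$. The subspace $V=(\ran T_1)^\perp$ of $\cH_d$ has dimension at least $\ell$, and $P_V\preceq S$.

\emph{Step 2: restore lengths on $G^\perp$.} Let $\Delta$ be the positive square root of $(I-P)(I-T^*T)(I-P)$. It has rank at most $\ell$, and for $x\in\cX$,
\[
|\Delta x|=|(I-T^*T)^{1/2}(x-Px)|\le\sqrt\delta+|Px|\le2\sqrt{\delta L}.
\]
Let $\Theta$ be a uniformly random isometry from $\ran\Delta$ into $V$, extended by zero on $\ker\Delta$. The vector $\Theta\Delta x$ is uniformly distributed on a sphere in $V$, and $\Phi(P_V)\preceq2\ell LI$. Hence $\|\Theta\Delta x\|^2\le8\delta L^3$. The map $O_1=T_1+\Theta\Delta$ satisfies
$O_1^*O_1=T_1^*T_1+\Delta^2=I-P$, so it is a partial isometry with kernel $G$.

\emph{Step 3: fill in $G$.} The subspace $V'=(\ran O_1)^\perp$ of $\cH_d$ has dimension $\ell$. Using $-(ab^*+ba^*)\preceq aa^*+bb^*$ with $a=T_1\Delta$ and $b=\Theta$, we get
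\[
P_{V'}=S-\Theta\Delta^2\Theta^*-T_1\Delta\Theta^*-\Theta\Delta T_1^*
\preceq S+T_1\Delta^2T_1^*+\Theta\Theta^*\preceq3S .
\]
The last step uses $T_1\Delta^2T_1^*=T_1T_1^*-(T_1T_1^*)^2\preceq S$ and $\Theta\Theta^*\preceq P_V$. Let $\Theta'$ be a uniformly random isometry from $G$ onto $V'$. Since $\Phi(P_{V'})\preceq6\ell LI$, the lemma gives $\|\Theta'Px\|^2\le6\delta L^3$.

The map $O=O_1+\Theta'P$ is an isometry, and
\[
Ox=(1-|Px|^2)\,Tx-Tr_x+\Theta\Delta x+\Theta'Px .
\]
The claim follows because $\sqrt2+\sqrt8+\sqrt6<7$.
\end{proof}

We apply this to the map that keeps a corner of a larger matrix. Let $k=d+g$ with $g\ge1$, and let $\Pi$ be the projection onto the first $d$ of $k$ coordinates. Identify $\Pi\cA_k\Pi$ with $\cA_d$, and for $x\in\cH_k$ put
\begin{equation}\label{eq:T}
Tx=\sqrt{d/k}\,\Bigl(\Pi x\Pi-\frac{\tr(\Pi x)}d\,\Pi\Bigr)\in\cH_d .
\end{equation}
Since $\tr x^2-\tr(\Pi x\Pi x)\le2\tr((I-\Pi)x^2)$, every unit vector $x\in\cH_k$ satisfies
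\begin{equation}\label{eq:Tnorm}
|Tx|^2\ge1-\frac2k\tr\bigl((I-\Pi)x^2\bigr)-\Bigl(\frac{\tr(\Pi x)}d\Bigr)^2 .
\end{equation}

\begin{cor}\label{cor:corner}
Put $M=D(k)+1$. Let $E\subset\cH_k$ have dimension $D=D(d)$, and suppose that $\Pi\,\Phi(P_E)\,\Pi\succeq(D+1-u)\Pi$ with $u\ge0$. Let $\ell$ be an integer with
\[
2u+4gM/k+2\le\ell\le D/2,
\]
and put $\delta=\ell/D$. Let $\cX\subset E$ be a set of at most $2d^2$ unit vectors with pairwise non-positive inner products, such that $|Tx|^2\ge1-\delta$ and $Tx\succeq-\beta I$ for $x\in\cX$. If $t>1$ and
\[
(t-1)^{-1/2}\ge\beta+7\sqrt\delta\,L^{3/2},
\]
then there is an isometry $O\colon E\to\cH_d$ with $\sqrt{t-1}\,Ox\succeq-I$ for all $x\in\cX$. In particular, $N(d,t)\ge|\cX|$.
\end{cor}

\begin{proof}
It suffices to check the two hypotheses of Theorem~\ref{thm:round} for $T$ restricted to $E$. Let $T'\colon E\to\cA_d$ be the contraction $T'x=\sqrt{d/k}\,\Pi x\Pi$, so that $T=P_{\cH_d}T'$. The map $T$ preserves the norm of every $x\in E$ with $x=\Pi x\Pi$. Hence
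\[
\rank(I-T^*T)\le D(k)-D(d)\le(1-d^2/k^2)M\le2gM/k .
\]

Let $e$ run through an orthonormal basis of $E$. Then
\[
\sum_e(\Pi e\Pi)^2=\Pi\,\Phi(P_E)\,\Pi-\sum_e\Pi e(I-\Pi)e\Pi .
\]
The last sum can only increase if we extend it to an orthonormal basis of $\cA_k$. It then equals $0$, $\frac12gk\,\Pi$ or $gk\,\Pi$ in the three cases, so it is at most $(gM/k)\Pi$. With \eqref{eq:Phi} this gives
\[
\Phi(I-T'T'^*)\preceq\Bigl(D+1-\frac dk\Bigl(D+1-u-\frac{gM}k\Bigr)\Bigr)I\preceq\Bigl(u+\frac{2gM}k\Bigr)I .
\]
Write $I-T'T'^*=\sum_iv_i\otimes v_i^*$ on $\cA_d$. Then $\sum_i\ip{v_i}I^2\le1$, and
\[
\Phi(I-TT^*)=\sum_i\bigl(v_i-\ip{v_i}II\bigr)^2\preceq2\,\Phi(I-T'T'^*)+2I\preceq\ell I.\qedhere
\]
\end{proof}

\section{Generalized conference matrices and systems of simplices}\label{sec:systems}

\begin{defn}
Let $\sigma\ge2$ be an integer. A \emph{$\sigma$-simplex of weight $w>0$} in dimension $k$ is a family $(X_b)_{b\in\bZ_\sigma}$ in $\cH_k$ with
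\[
X_b\succeq-I,\qquad\ip{X_a}{X_b}=w(\sigma\delta_{a,b}-1).
\]
A \emph{$(\sigma,\varepsilon)$-system} in dimension $k$ consists of $r$ mutually orthogonal $\sigma$-simplices of weight at least $1-\varepsilon$, where $r(\sigma-1)\ge(1-\varepsilon)(D(k)+1)$.
\end{defn}

The \emph{basic} simplex consists of the diagonal matrices $\sigma\,e_b\otimes e_b^*-I$ in dimension $\sigma$. It has weight $1$. Padding a simplex with zeros from dimension $k$ to dimension $k'$ multiplies its weight by $k/k'$.

The vertices of a simplex sum to zero, so $-I\preceq X_b\preceq(\sigma-1)I$. This implies $X_b^2\preceq(\sigma-2)X_b+(\sigma-1)I$. The projection onto their span $F$ is $(w\sigma)^{-1}\sum_bX_b\otimes X_b^*$, and therefore
\begin{equation}\label{eq:simplexPhi}
\Phi(P_F)\preceq\frac{\sigma-1}w\,I .
\end{equation}

We call $m$ a \emph{conference order} for $\sigma$ if $m-1$ is a prime power congruent to $1$ modulo $\sigma$. The next lemma uses the standard generalized conference matrix of order $m$, in the way that difference matrices are used to expand orthogonal arrays; see \cite{CD}.

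\begin{lem}\label{lem:inflate}
Let $m$ be a conference order for $\sigma$. Any $r$ mutually orthogonal $\sigma$-simplices in dimension $k$ give rise to $rm$ mutually orthogonal $\sigma$-simplices in dimension $km$, with the weights multiplied by $1-1/m$. The new matrices are block diagonal, and each of their $m$ blocks is zero or one of the given matrices.
\end{lem}

\begin{proof}
Put $q=m-1$ and $\Omega=GF(q)\cup\{\infty\}$. Fix a surjective homomorphism $\ind\colon GF(q)^\times\to\bZ_\sigma$. For distinct $u,z\in\Omega$, let $c(u,z)=\ind(z-u)$ if both are finite and $c(u,z)=0$ otherwise. Let $u\ne v$. As $z$ runs through $\Omega\setminus\{u,v\}$, the difference $c(u,z)-c(v,z)$ takes every value equally often. Indeed, the map $z\mapsto(z-u)/(z-v)$ is a bijection onto $GF(q)^\times$ when $u$ and $v$ are finite, and so is $z\mapsto z-u$ when $v=\infty$.

Denote the given simplices by $(X_{i,b})_b$, with weights $w_i$. Let $Y_{i,u,b}$ have the block $X_{i,b+c(u,z)}$ in position $z\ne u$ and a zero block in position $u$. Matrices with different $i$ are orthogonal. For equal $i$,
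\[
\ip{Y_{i,u,a}}{Y_{i,v,b}}=\frac{w_i}m\sum_{z\ne u,v}\bigl(\sigma\delta_{a+c(u,z),\,b+c(v,z)}-1\bigr).
\]
This vanishes if $u\ne v$, and it equals $(1-1/m)w_i(\sigma\delta_{a,b}-1)$ if $u=v$.
\end{proof}

In what follows, $\alpha$ is the constant of Facts~\ref{facts}(b).

\begin{lem}\label{lem:classys}
If $K$ is sufficiently large and $2\le\sigma\le K^{\alpha/2}$, there is a classical $(\sigma,K^{-\alpha/3})$-system in dimension $K$.
\end{lem}

\begin{proof}
Put $\theta=K^{-\alpha/2}$ and $m_0=K$. As long as $m_{i-1}\ge\sigma\sqrt K$, Facts~\ref{facts}(b) provides a conference order $m_i$ with
\[
(1-\theta)m_{i-1}\le\sigma m_i\le m_{i-1}.
\]
The process stops at some $h\le\log_2K$, with $\frac12\sqrt K\le m_h<\sigma\sqrt K$.

We construct families $\cF_i$ of mutually orthogonal simplices in dimension $m_i$, starting from $\cF_h=\emptyset$. Suppose $\cF_i$ is given. Lemma~\ref{lem:inflate}, applied to the basic simplex, gives $m_i$ simplices in dimension $\sigma m_i$ whose $\sigma\times\sigma$ blocks are traceless. Add to them the simplices of $\cF_i$, with each diagonal entry repeated $\sigma$ times. These are scalar on every block, hence orthogonal to the former ones. Pad everything with zeros to dimension $m_{i-1}$ to obtain $\cF_{i-1}$.

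All weights in $\cF_0$ are at least $(1-\theta)^h(1-1/m_h)$. The number of its simplices is $r=m_1+\dots+m_h$, and
\[
r(\sigma-1)\ge\sum_{i=1}^h\bigl((1-\theta)m_{i-1}-m_i\bigr)\ge K-\sigma\sqrt K-2\theta K .
\]
Both relative losses are $O(\theta\log K)$, which is less than $K^{-\alpha/3}$ for large $K$.
\end{proof}

To pass to quantum states, we place classical simplices in mutually unbiased bases, as in \cite{BH,BK}. We then spread them along parallel classes of lines, a device also used in \cite{WB,KN}.

\begin{lem}\label{lem:quantsys}
Let $K$ be a sufficiently large power of $4$, let $p\ge K$ be a prime, and let $2\le\sigma\le K^{\alpha/2}$. In both the real and the complex case, there is a $(\sigma,2K^{-\alpha/3})$-system in dimension $Kp$.
\end{lem}

\begin{proof}
Put $\varepsilon=K^{-\alpha/3}$. Let $B=K/2$ in the real case and $B=K$ in the complex case. Write the $r$ simplices of Lemma~\ref{lem:classys} in each of $B$ flat bases. This gives $Br$ mutually orthogonal simplices in dimension $K$, all with zero diagonal. Choose a conference order $m$ with $(1-p^{-\alpha})p\le m\le p$. Lemma~\ref{lem:inflate} turns these simplices into $Brm$ simplices in dimension $Km$.

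Index the $Kp$ coordinates by $\{0,\dots,K-1\}\times\bZ_p$. For each slope $a\in\bZ_p$, the $p$ lines $\{(i,ai+y):0\le i<K\}$, $y\in\bZ_p$, partition this set. Place the $m$ blocks of our matrices on $m$ of these lines, and put zeros elsewhere. Two distinct points lie on at most one line, and all diagonal entries vanish. So matrices belonging to different slopes have disjoint supports.

We obtain $pmBr$ mutually orthogonal simplices of weight at least $(1-\varepsilon)(m-1)/p$. Moreover,
\[
pmBr(\sigma-1)\ge(1-\varepsilon)(1-p^{-\alpha})BKp^2,\qquad BKp^2\ge\Bigl(1-\frac1{Kp}\Bigr)\bigl(D(Kp)+1\bigr).
\]
Since $p^{-\alpha}\le\varepsilon^3$, both relative losses are at most $2\varepsilon$.
\end{proof}

\section{Optimal arrangements in all large dimensions}\label{sec:main}

We now show that a system in a slightly larger dimension can be converted into an arrangement of exactly the maximum size. Implied constants in this section are absolute.

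\begin{prop}\label{prop:compress}
There is an absolute constant $C$ with the following property. Let $d$ be sufficiently large, and suppose that
\[
\sigma/k\le\eta\le1/(C\sigma),\qquad(1-3\eta)k\le d\le(1-2\eta)k .
\]
If there is a $(\sigma,\eta^2)$-system in dimension $k$, then
\[
N(d,t)\ge D+\Bigl\lfloor\frac D{\sigma-1}\Bigr\rfloor\qquad\text{for}\quad1<t\le\sigma-C\sigma^2\sqrt\eta\,(\log d)^{3/2}.
\]
\end{prop}

\begin{proof}
Rescale the $r$ simplices of the system to have weight $w=1-\eta^2$. Put $M=D(k)+1$ and $g=k-d\le3\eta k$. In all three cases,
\[
(1-6\eta)M\le D+1\le(1-2\eta)M .
\]
In particular $r(\sigma-1)>D$, so $r$ exceeds $r_0=\lfloor D/(\sigma-1)\rfloor$.

We first choose the corner. Let $F$ be the span of the system and $S=\Phi(P_F)$. By \eqref{eq:Phi}, the matrix $MI-S$ is positive semidefinite. Its trace is $k(M-\dim F)\le\eta^2kM$, so at most $\eta k$ of its eigenvalues exceed $\eta M$. Hence there is a projection $\Pi$ of rank $d$, spanned by eigenvectors of $S$, with $\Pi S\Pi\succeq(1-\eta)M\Pi$. Conjugating by a permutation, orthogonal or unitary matrix, according to the case, we may assume that $\Pi$ projects onto the first $d$ coordinates.

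Take all vertices of $r_0$ of the simplices, together with $D-r_0(\sigma-1)$ vertices of one more. Normalize them to obtain a set $\cX$ of $D+r_0$ unit vectors. They have pairwise non-positive inner products and span a space $E$ of dimension $D$. The $r-r_0$ simplices not used in full span a space of dimension at most $6\eta M+\sigma\le7\eta M$. Applying \eqref{eq:simplexPhi} to each of them gives $\Phi(P_E)\succeq S-14\eta MI$. We may therefore take $u=15\eta M$ in Corollary~\ref{cor:corner}.

Each $x\in\cX$ satisfies $x\succeq-(w(\sigma-1))^{-1/2}I$ and $\|x\|^2\le2\sigma$. Since $x$ is traceless, $|\tr(\Pi x)|\le g\|x\|$. So \eqref{eq:T} and \eqref{eq:Tnorm} give
\[
Tx\succeq-\Bigl(\frac1{\sqrt{w(\sigma-1)}}+O(\eta\sqrt\sigma)\Bigr)I,\qquad|Tx|^2\ge1-O(\eta\sigma).
\]
Thus Corollary~\ref{cor:corner} applies with $\ell=\lceil C_1\eta\sigma D\rceil$ for a suitable absolute $C_1$. Here $\ell\le D/2$ if $C$ is large enough. The condition on $t$ in the corollary takes the form
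\[
(t-1)^{-1/2}\ge(\sigma-1)^{-1/2}(1+y),\qquad0\le y=O\bigl(\sigma\sqrt\eta\,(\log d)^{3/2}\bigr).
\]
As $(1+y)^{-2}\ge1-2y$, it holds whenever $1<t\le\sigma-2\sigma y$.
\end{proof}

\begin{thm}\label{thm:main}
There are absolute constants $c>0$ and $d_0$ such that the following holds for classical, real and complex states. Let $d\ge d_0$ and $1<t\le d^c$. Put $\sigma=\lceil t\rceil$, and let $\rho$ be the remainder of $d$ modulo $\sigma$. Then
\[
N(d,t)=\begin{cases}
D+\lfloor D/(\sigma-1)\rfloor&\text{if }t\le\sigma-d^{-c},\\[1mm]
D+\lfloor D/\sigma\rfloor&\text{if }t>\sigma-\rho(\sigma-\rho)/d .
\end{cases}
\]
\end{thm}

\begin{proof}
The upper bounds are those of Theorem~\ref{thm:upper}. Put $c=\alpha/160$. We show that for every integer $2\le\sigma\le2d^c$,
\begin{equation}\label{eq:lower}
N(d,\sigma-d^{-c})\ge D+\lfloor D/(\sigma-1)\rfloor .
\end{equation}
Since $N(d,t)$ is non-increasing in $t$, this gives the first case. Applied to $\sigma+1$, it gives the second.

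Let $\eta=d^{-\alpha/20}=d^{-8c}$. In the classical case take $k=\lfloor d/(1-3\eta)\rfloor$. Lemma~\ref{lem:classys} provides a $(\sigma,\eta^2)$-system in dimension $k$.

In the other two cases let $K$ be the power of $4$ in $[d^{1/3},4d^{1/3})$, and put $x=d/((1-3\eta)K)$. Choose a prime $p\in[x-x^{1-\alpha},x]$ and let $k=Kp$. Then $p\ge K$ and $\sigma\le K^{\alpha/2}$, and also $2K^{-\alpha/3}\le2d^{-\alpha/9}\le\eta^2$. So Lemma~\ref{lem:quantsys} provides a $(\sigma,\eta^2)$-system in dimension $k$.

In each case $(1-3\eta)k\le d\le(1-2\eta)k$, because $1/d$ and $x^{-\alpha}$ are $o(\eta)$. Finally,
\[
\sigma^2\sqrt\eta\,(\log d)^{3/2}\le4d^{-2c}(\log d)^{3/2}=o(d^{-c}).
\]
Proposition~\ref{prop:compress} now yields \eqref{eq:lower}.
\end{proof}

The theorem can also be read with the number of states fixed.

\begin{cor}
Let $d\ge d_0$ and $D+2\le n\le2D$, and suppose that $\sigma=\lfloor n/(n-D)\rfloor\le d^c$. An optimal arrangement of $n$ states of purity at most $t/d$ has minimal chordal distance $\sqrt{(t-1)/d}$ if $1<t\le\sigma-d^{-c}$. Its minimal distance is strictly smaller if $t>\sigma$.
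\end{cor}

\begin{proof}
For an integer $s\ge2$, the inequality $n\le D+\lfloor D/(s-1)\rfloor$ is equivalent to $s\le\sigma$. Apply \eqref{eq:lower} and Theorem~\ref{thm:upper}.
\end{proof}

An informationally complete $(N,M)$-POVM on $\bC^d$ consists of $(d^2-1)/(M-1)$ mutually orthogonal $M$-simplices of equal weight, each written as a measurement with effects $(I+X_b)/M$. Its parameter $x$ is the trace of the square of an effect. For $M\le d$ one has $x\le d/M$, and equality requires $M\mid d$ \cite{Siu,SA}.

\begin{cor}
Let $d\ge d_0$ and $2\le M\le d^c$, and suppose that $M-1$ divides $d^2-1$. Then $\bC^d$ has an informationally complete $(N,M)$-POVM with $x=(1-d^{-c}/M)\,d/M$.
\end{cor}

\begin{proof}
For $\sigma=M$, the set $\cX$ in Proposition~\ref{prop:compress} consists of whole simplices. The isometry of Corollary~\ref{cor:corner} preserves all inner products. With $t=M-d^{-c}$, the effects have $x=dt/M^2$.
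\end{proof}

\section{Arrangements of higher purity}\label{sec:high}

In this section $t=t(d)$ tends to infinity with $d$. Theorem~\ref{thm:upper} gives $N(d,t)\le D+(1+o(1))D/t$. To match this bound we may vary the number of vertices of the simplices slightly, which makes the requirement on primes much weaker.

\begin{lem}\label{lem:primes}
Fix $0<\varepsilon<1/12$, and suppose that $t\to\infty$ and $t=o(\sqrt d)$. Put $y=d/((1+5\varepsilon)t)$. For large $d$ there are an integer $s$ and a prime power $q\equiv1\pmod s$ with
\[
(1+4\varepsilon)t<s\le(1+5\varepsilon)t,\qquad(1-2\varepsilon)y<q\le(1-\tfrac32\varepsilon)y .
\]
\end{lem}

\begin{proof}
Suppose first that $t\le y/(\log y)^{A+1}$. Apply Facts~\ref{facts}(c) at the endpoints of the two ranges. The number of admissible pairs $(s,q)$, with $q$ weighted by the von Mangoldt function, is
\[
\frac{\varepsilon y}2\sum_{(1+4\varepsilon)t<s\le(1+5\varepsilon)t}\frac1{\varphi(s)}+O\Bigl(\frac y{\log y}\Bigr).
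\]
The sum is bounded below by a positive constant, so a pair exists.

Otherwise put $y_1=(1-\frac74\varepsilon)y$, $t_1=(1+\frac92\varepsilon)t$ and $j=\lfloor y_1/t_1\rfloor$. Then $j\le(\log y)^{A+1}$, and $j\to\infty$ because $t=o(\sqrt d)$. The Siegel--Walfisz theorem gives a prime $q\equiv1\pmod j$ with $q\sim y_1$. Take $s=(q-1)/j\sim t_1$.
\end{proof}

\begin{thm}\label{thm:classical}
For classical states, $N(d,t)=D+(1+o(1))D/t$ if $t\to\infty$ and $t=o(\sqrt d)$. On the other hand, for all $\sqrt d<t\le d$,
\[
N(d,t)\le D+\Bigl(\frac{2d}{t-\sqrt d}\Bigr)^{1/2}.
\]
In particular, $N(d,t)\le D+o(D/t)$ if $t=o(d)$ and $t\ge(1+\varepsilon)\sqrt d$ for a fixed $\varepsilon>0$.
\end{thm}

\begin{proof}
We regard diagonal matrices as functions on $d$ points. Take $\varepsilon$, $s$ and $q$ as in Lemma~\ref{lem:primes}, and put $m=q+1$. Then $sq\ge(1-3\varepsilon)d$ and $sm\le(1-\varepsilon)d$. Choose disjoint sets $U_1,\dots,U_m$ of $s$ points each. Let $U$ be their union, and let $Z$ be the set of the remaining $b\ge\varepsilon d$ points. Consider three families.
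\begin{enumerate}
\item The $sm$ vertices obtained from the basic $s$-simplex by Lemma~\ref{lem:inflate}, with blocks $U_1,\dots,U_m$ and extended by zero. They have squared norm $(s-1)sq/d\ge t-1$.
\item The $m$ functions $m\mathbf 1_{U_i}-\mathbf 1_U$. They have squared norm $qsm/d\ge(1-3\varepsilon)q$, which exceeds $t$ because $t=o(\sqrt d)$.
\item The $b$ functions $b\mathbf 1_{\{z\}}-\mathbf 1_Z$ with $z\in Z$. They have squared norm $b(b-1)/d\ge t$.
\end{enumerate}
All these functions have mean zero and are at least $-1$. Inner products within a family are non-positive, and different families are orthogonal. Hence $N(d,t)\ge d+m\ge D+(1-7\varepsilon)d/t$. Since $\varepsilon$ is arbitrary, the first claim follows.

For the second claim we may assume $n=N(d,t)\ge D+2$ and use Lemma~\ref{lem:structure}. Put $f_j=1+X_j\ge0$, and let $Y_i$ be the set of points at which $f_j>\sqrt d$ for some $j\in J_i$. If $j$ and $l$ lie in different index sets, then $\ip{f_j}{f_l}=1$, so $f_jf_l\le d$ pointwise. The sets $Y_i$ are therefore disjoint.

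For $j\in J_i$ we have $f_j\le1/a_j$ everywhere by \eqref{eq:povm}, and $f_j\le\sqrt d$ outside $Y_i$. Thus
\[
t=|f_j|^2\le\sqrt d+\ip{f_j}{\mathbf 1_{Y_i}}/a_j .
\]
Multiply by $a_j^2$ and sum over $j\in J_i$. Using \eqref{eq:povm} and $\sum_{j\in J_i}a_j^2\ge1/|J_i|$, we get $(t-\sqrt d)/|J_i|\le|Y_i|/d$. Summing over $i$ and applying the Cauchy--Schwarz inequality gives $(t-\sqrt d)\,r^2/n\le1$. Finally, $n-D\le r$ and $n\le2D<2d$.
\end{proof}

\begin{thm}\label{thm:complex}
Let $p=d+g$ be the least prime power with $p\ge d$. Suppose that
\[
t\to\infty,\qquad t=o(\sqrt d),\qquad g\,t\,(\log d)^3=o(d).
\]
Then $N(d,t)=D+(1+o(1))D/t$ for complex states. In particular, this holds in all dimensions when $t\to\infty$ and $t\le d^{0.47}$.
\end{thm}

\begin{proof}
Fix a small $\varepsilon>0$ and put $t'=(1+\varepsilon)t$. By Theorem~\ref{thm:classical} and Lemma~\ref{lem:structure}, there is a classical family in dimension $p$ consisting of
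\[
n_0\ge(p-1)\bigl(1+(1-\varepsilon)/t'\bigr)
\]
traceless matrices $X\succeq-I$ with $|X|^2=t'-1$ and pairwise non-positive inner products. If $g=0$, writing this family in each of $d+1$ mutually unbiased bases gives $N(d,t)\ge D+(1-2\varepsilon)D/t$.

Now let $g\ge1$. Let $Z_1,\dots,Z_p\subset\cH_p$ be the spaces of traceless matrices that are diagonal in the $p$ flat bases. They are mutually orthogonal and have dimension $p-1$. The classical case of \eqref{eq:Phi} gives $\Phi(P_{Z_a})=(p-1)I$. Put $B=\lfloor D/(p-1)\rfloor<p$. Let $E$ be the sum of $Z_1,\dots,Z_B$ and a subspace of $Z_{B+1}$, chosen so that $\dim E=D$. Then
\[
\Phi(P_E)\succeq B(p-1)I\succeq(D+1-p)I .
\]
Let $\cX$ consist of the normalized classical family, written in each of the first $B$ flat bases. By Theorem~\ref{thm:upper}, $|\cX|=Bn_0\le2D$.

For $x\in\cX$, both $x$ and $x^2$ are diagonal in a flat basis. In the standard basis, their diagonals are therefore constant, equal to $0$ and $1$ respectively. With $k=p$, \eqref{eq:T} and \eqref{eq:Tnorm} give
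\[
Tx\succeq-(t'-1)^{-1/2}I,\qquad|Tx|^2\ge1-2g/p .
\]
So Corollary~\ref{cor:corner} applies with $u=p$ and $\ell=8gp$. Here $\delta=O(g/d)$, and by hypothesis $\sqrt\delta\,L^{3/2}=o(t^{-1/2})$. For large $d$ this error is smaller than $\frac17\bigl((t-1)^{-1/2}-(t'-1)^{-1/2}\bigr)$. Hence
\[
N(d,t)\ge Bn_0\ge(D-p)\bigl(1+(1-\varepsilon)/t'\bigr)\ge D+(1-3\varepsilon)D/t ,
\]
because $p=o(D/t)$. Letting $\varepsilon\to0$ proves the asymptotic formula. The last claim follows from Facts~\ref{facts}(d), which gives $g=O(d^{0.525})$.
\end{proof}

The classical obstruction beyond $\sqrt d$ does not carry over to quantum states: in prime power dimensions, mutually unbiased bases attain Theorem~\ref{thm:upper} at $t=d$. We do not know whether $N(d,t)-D\sim D/t$ holds for complex states whenever $t\to\infty$ and $t=o(d)$.

\end{document}
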